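\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\Poly{\mathcal{P}}
\def\LP{\mathcal{L}}
\def\mean{\mathrm{m}}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{question}[Theorem]{Question}

\newtheorem*{MT}{Main Theorem}
\newtheorem*{DC}{The Direct Conjecture}
\newtheorem*{CC}{The Converse Conjecture}
\newtheorem*{HT}{The Hive Theorem}
\newtheorem*{RT}{The Realization Theorem}
\newtheorem*{BB}{The Majorization Theorem}

\begin{document}

\title{Finite Free Convolution, Horn's Inequalities\\ and Two Conjectures of Leake and Ryder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leake and Ryder asked which inequalities bound a sum of roots of $p\boxplus q\boxplus r$ and of $r$ by a sum of roots of $p\boxplus r$ and of $q\boxplus r$. Here $p$, $q$ and $r$ are real rooted polynomials of degree $n$, and $\boxplus$ is finite free convolution. They conjectured that every inequality from Horn's problem gives such a bound and, conversely, that every such bound comes from Horn's problem. We settle the converse conjecture in every degree: it is true exactly when $n\le 3$. We do not settle the direct conjecture. We prove it, for all of Horn's inequalities, all $n$ and all $r$, when convolution by $q$ is an operator $1-bD$ with $b\ge 0$ and convolution by $p$ is a limit of products of such operators and translations. This allows $p$ to be a Hermite or Laguerre polynomial. The proof exhibits a hive.
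\end{abstract}

\section{Introduction}

Finite free convolution is an operation on real rooted polynomials which imitates the addition of Hermitian matrices. Marcus, Spielman and Srivastava \cite{MSS} bounded the largest root of a convolution with the help of the operators $1-bD$, where $D=d/dx$. Leake and Ryder \cite{LR} recognized that bound as a special case of an inequality involving three polynomials, and proved the general inequality. They then made conjectures about the remaining roots, according to which the inequalities for three polynomials should be governed by Horn's problem. We are concerned with two of these conjectures.

We begin with notation. Let $\Poly_n$ be the set of monic real rooted polynomials of degree $n$, and put $[t]=\{1,\ldots,t\}$. For $f\in\Poly_n$, let $\lambda(f)=(\lambda_1(f)\ge\cdots\ge\lambda_n(f))$ be its roots and let $\mean(f)$ be their mean. For $I\subseteq[n]$, set $\lambda_I(f)=\sum_{i\in I}\lambda_i(f)$, and write $S_k(f)$ for $\lambda_{[k]}(f)$. We use the same symbols for the eigenvalues of a Hermitian matrix. The \emph{finite free convolution} of $f,g\in\Poly_n$ is
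$$(f\boxplus g)(x)=\frac1{n!}\sum_{\sigma}\prod_{i=1}^n\bigl(x-\lambda_i(f)-\lambda_{\sigma(i)}(g)\bigr),$$
where $\sigma$ runs over the permutations of $[n]$.

Following \cite{LR}, we call $(I,J,K)$ a \emph{Horn triple} if
$$\lambda_I(X+Y)\le\lambda_J(X)+\lambda_K(Y)$$
for all $n\times n$ Hermitian matrices $X$ and $Y$. We call $(I,L,J,K)$ \emph{valid} if
\begin{equation}\label{Valid}
\lambda_I(p\boxplus q\boxplus r)+\lambda_L(r)\le\lambda_J(p\boxplus r)+\lambda_K(q\boxplus r)
\end{equation}
for all $p,q,r\in\Poly_n$. Translating $p$, $q$ and $r$ one at a time shows that the four sets of a valid quadruple have the same cardinality. We call this number its \emph{size}. The following two statements are from \cite[Section 2]{LR}.

\begin{DC}
If $(I,J,K)$ is a Horn triple, then $(I,I,J,K)$ is valid.
\end{DC}

\begin{CC}
If $(I,L,J,K)$ is valid, then $(I,J,K)$ is a Horn triple.
\end{CC}

We decide the second statement for every degree and size.

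\begin{MT}
If $d\le1$ or $d\ge n-1$, the Converse Conjecture holds for quadruples of size $d$. If $2\le d\le n-2$, it fails for quadruples of size $d$, even with $L=I$. In particular, it holds in degree $n$ if and only if $n\le3$.
\end{MT}

For example, when $n=4$, the quadruple $(\{3,4\},\{3,4\},\{3,4\},\{1,3\})$ is valid. The corresponding matrix inequality fails for two complementary projections of rank two.

The Direct Conjecture is harder, and we obtain only a partial result on it. Leake and Ryder proved its inequality for $I=J=K=\{1\}$, and proved all of its inequalities for $r=x^n$. Theorem~\ref{Direct} below gives all of them for arbitrary $r$, at the price of restricting $p$ and $q$.

The next two subsections collect the known results that we use.

\subsection{Finite Free Convolution}

Walsh \cite{Wal} showed that $f\boxplus g\in\Poly_n$. The operation is commutative and associative, its identity is $x^n$, and $\mean(f\boxplus g)=\mean(f)+\mean(g)$. If $g=\Phi(D)x^n$ for a power series $\Phi$, then $g\boxplus f=\Phi(D)f$. See \cite{MSS} for these facts.

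\begin{RT}
For $f,g\in\Poly_n$, there are Hermitian matrices $X$ and $Y$ with $\lambda(X)=\lambda(f)$, $\lambda(Y)=\lambda(g)$ and $\lambda(X+Y)=\lambda(f\boxplus g)$.
\end{RT}

\begin{proof}
This is the argument of \cite[Section 1.1]{LR}; see also \cite{Gur}. Multiply the roots of $f$ by $y$ and the roots of $g$ by $z$, and convolve. The result is a form in $(x,y,z)$ which is monic and real rooted in $x$ for all real $y$ and $z$. By the theorem of Helton and Vinnikov \cite{HV}, such a form equals $\det(x-yX-zY)$ for some real symmetric $X$ and $Y$.
\end{proof}

For weakly decreasing $\alpha,\beta\in\RR^n$, we write $\alpha\prec\beta$ if $\sum_{i\le k}\alpha_i\le\sum_{i\le k}\beta_i$ for all $k$, with equality for $k=n$.

\begin{BB}
If $f,g,g'\in\Poly_n$ and $\lambda(g')\prec\lambda(g)$, then $\lambda(f\boxplus g')\prec\lambda(f\boxplus g)$.
\end{BB}

\begin{proof}
This is a case of a theorem of Borcea and Br\"and\'en \cite{BBr}. Another proof is in \cite[Section 1.1]{LR}.
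\end{proof}

\begin{Lemma}\label{Interlace}
Let $f\in\Poly_n$, let $b\ge0$ and put $g=(1-bD)f$. Then
$$\lambda_1(g)\ge\lambda_1(f)\ge\lambda_2(g)\ge\cdots\ge\lambda_n(g)\ge\lambda_n(f).$$
If $f$ has simple roots and $b>0$, then these inequalities are strict and each $\lambda_i(g)$ is strictly increasing in $b$.
\end{Lemma}

\begin{proof}
Suppose that $f$ has simple roots and $b>0$. The roots of $g$ are the solutions of $f'/f=1/b$. The function $f'/f$ decreases from $+\infty$ to $-\infty$ between consecutive roots of $f$, and from $+\infty$ to $0$ to the right of $\lambda_1(f)$. This proves the strict statements. The rest follows by continuity.
\end{proof}

\subsection{Hives}

A \emph{hive} is a real function $h(m,j)$ on the integer points $0\le j\le m\le n$ which satisfies
\begin{align}
h(m,j)+h(m+1,j+1)&\ge h(m+1,j)+h(m,j+1),\label{R1}\\
h(m,j)+h(m,j+1)&\ge h(m-1,j)+h(m+1,j+1),\label{R2}\\
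h(m,j)+h(m+1,j)&\ge h(m,j-1)+h(m+1,j+1)\label{R3}
\end{align}
whenever the four points involved lie in the domain.

\begin{HT}
Let $\alpha,\beta,\gamma\in\RR^n$ be weakly decreasing. There are Hermitian matrices with $\lambda(X)=\alpha$, $\lambda(Y)=\beta$ and $\lambda(X+Y)=\gamma$ if and only if there is a hive with
$$h(m,0)=\sum_{i\le m}\alpha_i,\qquad h(n,j)=\sum_{i\le n}\alpha_i+\sum_{i\le j}\beta_i,\qquad h(m,m)=\sum_{i\le m}\gamma_i.$$
\end{HT}

\begin{proof}
This is due to Knutson and Tao; see \cite{KT} and the appendix to \cite{KTW}. The survey \cite{Ful} covers this result, along with the inequalities of Weyl and Lidskii used below.
\end{proof}

\subsection{Results}

Fix a size $d$, and let $B=\{n-d+1,\ldots,n\}$. We first observe that every Horn triple occurs in some valid quadruple. So the Converse Conjecture would have identified exactly which triples occur.

\begin{prop}\label{Extend}
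If $(I,J,K)$ is a Horn triple of $d$-element sets, then $(I,B,J,K)$ is valid.
\end{prop}

\begin{proof}
Put $F=p\boxplus q\boxplus r$, so that $F\boxplus r=(p\boxplus r)\boxplus(q\boxplus r)$. Lidskii's inequality says that $\lambda_I(X)+\lambda_B(Y)\le\lambda_I(X+Y)$. Two applications of the Realization Theorem give
$$\lambda_I(F)+\lambda_B(r)\le\lambda_I(F\boxplus r)\le\lambda_J(p\boxplus r)+\lambda_K(q\boxplus r).\qedhere$$
\end{proof}

Our counterexamples belong to a family in which both notions can be determined exactly.

\begin{Theorem}\label{Ballot}
Let $K\subseteq[n]$ have $d$ elements. The quadruple $(B,B,B,K)$ is valid if and only if $|K\cap[t]|\ge td/n$ for all $t\in[n]$. The triple $(B,B,K)$ is a Horn triple if and only if $K=[d]$.
\end{Theorem}

In a larger family, almost every valid quadruple is a counterexample.

\begin{Theorem}\label{Most}
Let $n=2d$, and choose $J$ and $K$ independently and uniformly among the $d$-element subsets of $[n]$. The probability that $(B,B,J,K)$ is valid stays bounded away from zero as $d\to\infty$. The probability that $(B,J,K)$ is a Horn triple is at most $(2d+1)/(d+1)^2$.
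\end{Theorem}

We turn to the Direct Conjecture. Let $\LP_n$ be the closure in $\Poly_n$ of the set of polynomials
$$(1-a_1D)\cdots(1-a_mD)\,(x-\kappa)^n,\qquad m\ge0,\quad a_j\ge0,\quad\kappa\in\RR.$$
This set contains the Laguerre polynomials $(1-D)^mx^n$. It also contains the Hermite polynomial $e^{-D^2/2}x^n$, which is the limit of $(1-D/\sqrt m)^m(x+\sqrt m)^n$.

\begin{Theorem}\label{Direct}
Let $p\in\LP_n$, let $q=(1-bD)x^n$ with $b\ge0$, and let $r\in\Poly_n$. Then there are Hermitian matrices $X$ and $Y$ with
$$\lambda(X)=\lambda(p\boxplus r),\qquad\lambda(Y)=\lambda(q\boxplus r),\qquad\lambda(X+Y)=\lambda(p\boxplus q\boxplus r)+\lambda(r).$$
Hence, for these polynomials, \eqref{Valid} holds with $L=I$ for every Horn triple $(I,J,K)$.
\end{Theorem}

\textbf{Remark:} The conclusion is preserved if we exchange $p$ and $q$, translate $q$, or negate the roots of all three polynomials. In particular, when $p$ is the Hermite polynomial, $b$ may have either sign.

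\section{A Criterion for Validity}

Adding a Hermitian matrix can bring eigenvalues closer together, but convolution always spreads roots out. We now turn this difference into a supply of valid quadruples.

For a function $w$ on $\{0,\ldots,n\}$ which vanishes at $0$ and $n$, and for $f\in\Poly_n$, define
$$\langle w,f\rangle=\sum_{t=1}^{n-1}w(t)\bigl(\lambda_t(f)-\lambda_{t+1}(f)\bigr).$$
This is linear and weakly increasing in $w$. For $I\subseteq[n]$, put $w_I(t)=|I\cap[t]|-t|I|/n$. Summation by parts gives
\begin{equation}\label{Abel}
\lambda_I(f)=|I|\,\mean(f)+\langle w_I,f\rangle.
\end{equation}
We call $w$ an \emph{arch} if it is concave and vanishes at $0$ and $n$. An arch is nonnegative.

\begin{Lemma}\label{Spread}
If $w$ is an arch and $f,g\in\Poly_n$, then $\langle w,f\boxplus g\rangle\ge\langle w,f\rangle$.
\end{Lemma}

\begin{proof}
Apply the Majorization Theorem with $g'=(x-\mean(g))^n$. We get
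$$S_k(f\boxplus g)\ge S_k(f)+k\,\mean(g).$$
By \eqref{Abel}, this is the claim for $w=w_{[k]}$. A general arch can be written as
$$w=\sum_{k=1}^{n-1}\bigl(2w(k)-w(k-1)-w(k+1)\bigr)\,w_{[k]},$$
since both sides have the same second differences and the same end values. The coefficients in this sum are nonnegative.
\end{proof}

\begin{prop}\label{Criterion}
Let $I$, $J$ and $K$ have the same cardinality. Suppose that there are arches $u$ and $v$ with
$$w_J\ge-u,\qquad w_K\ge-v,\qquad w_I\le-u-v.$$
Then $(I,I,J,K)$ is valid.
\end{prop}

\begin{proof}
Put $F=p\boxplus q\boxplus r$. When we substitute \eqref{Abel} into \eqref{Valid}, the means cancel. Since $w_I\le0$, we have $\langle w_I,r\rangle\le0$. Therefore
\begin{align*}
\langle w_I,F\rangle+\langle w_I,r\rangle&\le-\langle u,F\rangle-\langle v,F\rangle\\
&\le-\langle u,p\boxplus r\rangle-\langle v,q\boxplus r\rangle\\
&\le\langle w_J,p\boxplus r\rangle+\langle w_K,q\boxplus r\rangle.
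\end{align*}
The middle step is Lemma~\ref{Spread}.
\end{proof}

\section{Proof of the Main Theorem}

We prove Theorem~\ref{Ballot}, deduce the Main Theorem from it, and then prove Theorem~\ref{Most}. Throughout, we use the fact that
$$-w_B(t)=td/n-\max(0,\,t-n+d)$$
is an arch.

\subsection{The Quadruples $(B,B,B,K)$}

\begin{proof}[Proof of Theorem~\ref{Ballot}]
The stated condition on $K$ is $w_K\ge0$. If it holds, Proposition~\ref{Criterion} applies with $u=-w_B$ and $v=0$.

Conversely, suppose that $(B,B,B,K)$ is valid. Take $r=x^n$, let $p$ have simple roots, and let $q=\prod(x-y_j)$. Near $y=0$, each $\lambda_i(p\boxplus q)$ is a smooth symmetric function of $y$. It increases by $\epsilon$ when $\epsilon$ is added to every $y_j$, so all of its partial derivatives at $0$ equal $1/n$.

Now choose $q=x^{n-t}(x-\epsilon)^t$ with $\epsilon>0$. Inequality \eqref{Valid} becomes
$$\lambda_B(p)+\epsilon\,td/n+O(\epsilon^2)\le\lambda_B(p)+\epsilon\,|K\cap[t]|.$$
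Letting $\epsilon\to0$ gives $w_K(t)\ge0$.

The triple $(B,B,[d])$ is a Horn triple by Lidskii's inequality. Suppose that $(B,B,K)$ is a Horn triple. Let $Y$ be an orthogonal projection of rank $d$ and let $X=1-Y$. Then $\lambda_B(X+Y)=d$, $\lambda_B(X)=0$ and $\lambda_K(Y)=|K\cap[d]|$. Hence $K=[d]$.
\end{proof}

\subsection{If $2\le d\le n-2$ then the Converse Conjecture Fails}

Take $K=[d-1]\cup\{d+1\}$. For $t\ne d$, we have $w_K(t)=w_{[d]}(t)\ge0$. At $t=d$,
$$w_K(d)=d-1-\frac{d^2}{n}\ge d-1-\frac{d^2}{d+2}=\frac{d-2}{d+2}\ge0.$$
By Theorem~\ref{Ballot}, $(B,B,B,K)$ is valid and $(B,B,K)$ is not a Horn triple.

\subsection{In the Remaining Sizes it Holds}

The sizes $0$ and $n$ are trivial. Suppose that $(\{i\},\{l\},\{j\},\{k\})$ is valid.

By Lemma~\ref{Interlace}, the roots of $(1-D)^mx^n$ are nonnegative. The binomial expansion shows that this polynomial vanishes at $0$ to order exactly $\max(n-m,0)$. So it has exactly $\min(m,n)$ positive roots. Take
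$$r=x^n,\qquad p=(1-D)^{j-1}x^n,\qquad q=(1-D)^{k-1}x^n.$$
Then $\lambda_l(r)=\lambda_j(p)=\lambda_k(q)=0$. By \eqref{Valid}, the $i$th root of $(1-D)^{j+k-2}x^n$ is not positive, so $i>\min(j+k-2,n)$. As $i\le n$, this means that $i\ge j+k-1$. Weyl's inequality now shows that $(\{i\},\{j\},\{k\})$ is a Horn triple.

For size $n-1$, put $I^*=\{n+1-i: i\in[n]\setminus I\}$. For a Hermitian matrix $X$, we have $\lambda_{I^*}(-X)=\lambda_I(X)-\operatorname{tr}X$. The same identity holds for polynomials, and negating roots commutes with $\boxplus$. The traces cancel from both kinds of inequality, so applying $*$ to every set preserves validity and preserves the class of Horn triples. This involution exchanges the sizes $1$ and $n-1$, and the Main Theorem is proved. \qed

\subsection{Counting Counterexamples}

\begin{proof}[Proof of Theorem~\ref{Most}]
Call $J$ \emph{good} if $w_J\ge w_B/2$. If $J$ and $K$ are both good, then Proposition~\ref{Criterion} with $u=v=-w_B/2$ shows that $(B,B,J,K)$ is valid. So, for the first claim, it is enough to bound from below the probability that $J$ is good.

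The sequence $Z_t=2w_J(t)$ is a uniformly random walk with $n$ steps $\pm1$ from $0$ to $0$. The set $J$ is good when $Z_t\ge-\min(t,n-t)/2$ for all $t$. With probability tending to $2^{-14}$, the first seven steps go up and the last seven go down. Condition on this event. Then $W_u=Z_{7+u}-7$ is a uniformly random walk with $n-14$ steps from $0$ to $0$. Hoeffding's inequality for sampling without replacement \cite{Hoe} gives, for $u\ge1$,
$$\Pr\bigl(W_u<-7-u/2\bigr)\le\exp\Bigl(-\frac{(7+u/2)^2}{2u}\Bigr)\le e^{-7/2-u/8}.$$
The same bound holds for $W_{n-14-u}$. The sum of all these bounds is less than $16e^{-7/2}$, which is less than $1/2$. If none of these events occurs, then $J$ is good. This proves the first claim.

Now let $(B,J,K)$ be a Horn triple. Take $X$ to be an orthogonal projection of rank $t$, and $Y=1-X$. We obtain $d\le|J\cap[t]|+|K\cap[n-t]|$. With $K'=\{n+1-k:k\in K\}$, this reads
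$$|J\cap[t]|\ge|K'\cap[t]|\qquad\text{for all }t.$$
So the lattice path of $J$ lies weakly above that of $K'$. By the determinant formula for nonintersecting paths \cite{GV}, there are $\binom{2d}{d}^2-\binom{2d}{d-1}^2$ such pairs. Their proportion is $1-d^2/(d+1)^2$, as required.
\end{proof}

\section{A Case of the Direct Conjecture}

We prove Theorem~\ref{Direct} in two steps. A hive reduces all of Horn's inequalities to a majorization, and a contour integral establishes the majorization.

\subsection{The Hive}

\begin{Lemma}\label{HiveLemma}
Let $\alpha,\beta,\gamma\in\RR^n$ be weakly decreasing. Suppose that $\gamma\prec\alpha+\beta$ and that
\begin{equation}\label{Between}
\gamma_m\ge\alpha_{m+1}+\beta_m\ge\gamma_{m+1}\qquad(1\le m<n).
\end{equation}
Then there are Hermitian matrices with $\lambda(X)=\alpha$, $\lambda(Y)=\beta$ and $\lambda(X+Y)=\gamma$.
\end{Lemma}

\begin{proof}
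Put $\delta_m=\sum_{i\le m}(\alpha_i+\beta_i-\gamma_i)$. Then $\delta_m\ge0$ and $\delta_0=\delta_n=0$. Define
$$h(m,j)=\sum_{i\le m}\alpha_i+\sum_{i\le j}\beta_i-\begin{cases}\delta_m&\text{if }j=m,\\0&\text{if }j<m.\end{cases}$$
This function has the boundary values required by the Hive Theorem.

If none of the four points lies on the side $j=m$, the slacks in \eqref{R1}, \eqref{R2} and \eqref{R3} are $0$, $\alpha_m-\alpha_{m+1}$ and $\beta_j-\beta_{j+1}$. Three cases remain. In \eqref{R1} with $j=m-1$, the slack is $\delta_m$. In \eqref{R2} with $j=m-1$, it is
$$\alpha_m-\alpha_{m+1}-\delta_m+\delta_{m-1}=\gamma_m-\alpha_{m+1}-\beta_m.$$
In \eqref{R3} with $j=m$, it is
$$\beta_m-\beta_{m+1}-\delta_m+\delta_{m+1}=\alpha_{m+1}+\beta_m-\gamma_{m+1}.$$
All of these numbers are nonnegative, so $h$ is a hive.
\end{proof}

The next statement puts no restriction on $p$.

\begin{prop}\label{Reduce}
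Let $p,r\in\Poly_n$ and let $q=(1-bD)x^n$ with $b\ge0$. The conclusion of Theorem~\ref{Direct} holds if and only if
\begin{equation}\label{KyFan}
S_k(p\boxplus q\boxplus r)+S_k(r)\le S_k(p\boxplus r)+S_k(q\boxplus r)\qquad(1\le k<n).
\end{equation}
\end{prop}

\begin{proof}
The condition is necessary because $([k],[k],[k])$ is a Horn triple. For the other direction, put
$$\alpha=\lambda(q\boxplus r),\quad\beta=\lambda(p\boxplus r),\quad\nu=\lambda(p\boxplus q\boxplus r),\quad\rho=\lambda(r),\quad\gamma=\nu+\rho.$$
By \eqref{KyFan} and the additivity of means, $\gamma\prec\alpha+\beta$. Lemma~\ref{Interlace}, applied to $r$ and to $p\boxplus r$, gives
$$\rho_m\ge\alpha_{m+1}\ge\rho_{m+1},\qquad\nu_m\ge\beta_m\ge\nu_{m+1}.$$
The sum of these two chains is \eqref{Between}. Apply Lemma~\ref{HiveLemma} and exchange the names of the two matrices.
\end{proof}

\subsection{A Sum of Residues}

Let $\HH$ be the open upper half plane. The conformal map in the following proof is the one which Biane \cite{Bia} used to describe free convolution with a semicircle law. We include the few facts about it that we need.

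\begin{Lemma}\label{Residue}
Let $E\subset\RR$ be a finite union of disjoint compact intervals of positive length, let $c>0$, and put
$$\phi(z)=z+c\int_E\frac{dt}{z-t}.$$
Suppose that all zeros of the rational function $\phi'$ are real and simple. Let $x_0\in\RR\setminus E$ satisfy $\phi'(x_0)>0$. Then
$$\sum_{x>x_0,\ \phi'(x)=0}\frac1{\phi''(x)}\le0.$$
\end{Lemma}

\begin{proof}
Write $\phi(z)=z+G(z)$, and let $M$ be $c$ times the length of $E$. On $\HH$, we have $\operatorname{Im}G<0$ and $|G(z)|\le M/\operatorname{Im}z$.

Fix $w\in\HH$. The map $z\mapsto w-G(z)$ sends the bounded convex domain
$$\{z:\ \operatorname{Im}z>\tfrac12\operatorname{Im}w,\ \ |z-w|<1+2M/\operatorname{Im}w\}$$
into a compact subset of itself, so it has exactly one fixed point there. Any fixed point in $\HH$ lies in this domain. Thus there is a unique $\psi(w)\in\HH$ with $\phi(\psi(w))=w$. The function $\psi$ is the inverse of the holomorphic bijection $\phi:\HH\cap\phi^{-1}(\HH)\to\HH$, so it is holomorphic.

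The function $\psi(w)-w=-G(\psi(w))$ has positive imaginary part and has modulus at most $M/\operatorname{Im}w$. By the Nevanlinna representation,
\begin{equation}\label{Nev}
\psi(w)=w-\int\frac{d\mu(t)}{w-t}
\end{equation}
for a finite positive measure $\mu$ on $\RR$.

Put $w_0=\phi(x_0)$. Since $\phi$ is real near $x_0$ and $\phi'(x_0)>0$, its local inverse near $w_0$ sends points of $\HH$ into $\HH$. By uniqueness, this local inverse agrees with $\psi$. So $\psi$ extends analytically, with real values, to an interval around $w_0$. By Stieltjes inversion, $\mu$ vanishes on that interval. Formula \eqref{Nev} therefore defines $\psi$ along the whole line $\Lambda=w_0+i\RR$, which we orient upward, and $\phi\circ\psi$ is the identity near $\Lambda$.

The path $\psi(\Lambda)$ meets $\RR$ only at $x_0$ and is asymptotic to $\Lambda$ at both ends. The rational function $1/\phi'-1$ has only real poles and is $O(z^{-2})$ at infinity. Closing the path to the right, we find that the sum in the statement equals
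$$-\frac1{2\pi i}\int_{\psi(\Lambda)}\Bigl(\frac1{\phi'(z)}-1\Bigr)dz=-\frac1{2\pi i}\int_\Lambda\Bigl((\psi'(w)-1)^2+(\psi'(w)-1)\Bigr)dw.$$

Now substitute $\psi'(w)-1=\int(w-t)^{-2}\,d\mu(t)$. We may exchange the order of integration, because $\mu$ is finite and vanishes near $w_0$. The linear term integrates to zero. For the quadratic term, the integral
$$-\frac1{2\pi i}\int_\Lambda\frac{dw}{(w-t)^2(w-t')^2}$$
is zero if $t$ and $t'$ lie on the same side of $w_0$, and is $-2/|t-t'|^3$ otherwise. Hence our sum is
$$-4\iint_{t<w_0<t'}\frac{d\mu(t)\,d\mu(t')}{(t'-t)^3}\le0.\qedhere$$
\end{proof}

\subsection{The Proof}

\begin{prop}\label{Square}
Let $r\in\Poly_n$ and $a,b\ge0$. Put $f=(1-aD)r$, $g=(1-bD)r$ and $F=(1-aD)(1-bD)r$. Then, for $1\le k<n$,
$$S_k(F)+S_k(r)\le S_k(f)+S_k(g).$$
\end{prop}

\begin{proof}
By symmetry and continuity, we may assume that $0<a<b$ and that $r$ has simple roots. Write $\rho$, $\alpha$ and $\beta$ for the roots of $r$, $f$ and $g$. Lemma~\ref{Interlace} gives
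$$\beta_1>\alpha_1>\rho_1>\beta_2>\alpha_2>\rho_2>\cdots>\beta_n>\alpha_n>\rho_n.$$
Expanding the products shows that
$$rF-fg=ab\,(rr''-r'^2),\qquad f'g-fg'=(b-a)(rr''-r'^2).$$
Put $E=\bigcup_i[\alpha_i,\beta_i]$ and $c=ab/(b-a)$. Off $E$, we then have
\begin{equation}\label{Ratio}
\frac{rF}{fg}=1+c\Bigl(\frac{f'}f-\frac{g'}g\Bigr)=1-V,\qquad\text{where}\quad V(x)=c\int_E\frac{dt}{(x-t)^2}.
\end{equation}

For $0\le s\le1$, consider the monic polynomial of degree $2n$
$$H_s=(1-s)fg+s\,rF=fg\,(1-sV).$$
On each interval $(\beta_{i+1},\alpha_i)$, the function $V$ is strictly convex and tends to $+\infty$ at both ends. By \eqref{Ratio}, $V(\rho_i)=1$. So, for $0<s<1$, the equation $V=1/s$ has one solution on each side of $\rho_i$ in this interval. It also has one solution to the right of $\beta_1$ and one to the left of $\alpha_n$. We have found $2n$ distinct real roots of $H_s$, and exactly $2k$ of them exceed $\rho_k$.

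Let $T(s)$ be the sum of the $2k$ largest roots of $H_s$. This function is continuous on $[0,1]$ and smooth on $(0,1)$. At the endpoints,
$$T(0)=S_k(f)+S_k(g),\qquad T(1)\ge S_k(F)+S_k(r).$$
It remains to show that $T'(s)\le0$ for $0<s<1$.

Put $\phi(z)=z+sc\int_E(z-t)^{-1}dt$, so that $\phi'=1-sV=H_s/(fg)$. If $x(s)$ is a root of $H_s$, differentiating $sV(x(s))=1$ gives $x'(s)=1/(s\,\phi''(x(s)))$. Hence
$$T'(s)=\frac1s\sum_{x>\rho_k,\ \phi'(x)=0}\frac1{\phi''(x)}.$$
Since $\phi'(\rho_k)=1-s>0$, Lemma~\ref{Residue} applies with $x_0=\rho_k$ and shows that $T'(s)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Direct}]
By Proposition~\ref{Reduce}, we need only prove \eqref{KyFan}. That inequality is preserved by translating $p$ and by passing to a limit in $p$. So we may assume that $p=(1-a_1D)\cdots(1-a_mD)x^n$ with every $a_j\ge0$.

Put $r_0=r$ and $r_j=(1-a_jD)r_{j-1}$, so that $r_m=p\boxplus r$. Proposition~\ref{Square}, applied to $r_{j-1}$, says that
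$$S_k(q\boxplus r_j)-S_k(r_j)\le S_k(q\boxplus r_{j-1})-S_k(r_{j-1}).$$
Chaining these inequalities for $j=1,\ldots,m$ gives \eqref{KyFan}.
\end{proof}

\section{Future Directions}

\subsection{The Direct Conjecture}

The general Direct Conjecture is not decided here. For $q=(1-bD)x^n$, Proposition~\ref{Reduce} leaves only $n-1$ inequalities to be proved.

\begin{question}
Does \eqref{KyFan} hold for $q=(1-bD)x^n$ and all $p,r\in\Poly_n$?
\end{question}

Our argument depends on identity \eqref{Ratio}, in which the density $c$ is positive. We know of no substitute for it when convolution by $p$ does not factor into first order operators.

\subsection{Describing the Valid Quadruples}

By the Main Theorem, Horn's inequalities cannot by themselves give the list of valid quadruples that Leake and Ryder asked for. Proposition~\ref{Criterion} adds those which come from Lemma~\ref{Spread}. We do not know whether there are further sources, even for two polynomials.

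\begin{question}
Suppose that $\lambda_I(p\boxplus q)\le\lambda_J(p)+\lambda_K(q)$ for all $p,q\in\Poly_n$. Is this inequality a linear consequence of Horn's inequalities, the ordering of the roots, the additivity of means and Lemma~\ref{Spread}?
\end{question}

\end{document}
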